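\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=3.6cm]{geometry}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Decay for 2D nonlinear Dirac equations]{Decay of solutions of 2D nonlinear Dirac equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herr, Maul\'en and Mu\~noz proved that small global solutions of 2D nonlinear Dirac equations with vorticity $S\neq-1,0$ tend to zero in $L^2_{loc}$. Their argument uses four virial functionals and treats low and high powers separately. We give a short, self-contained proof that covers all their cases at once. A radial Sobolev inequality turns the nonlinearity into a small short-range potential, and one identity for a scalar ODE gives the smoothing estimate that absorbs it. The nonlinearity is never differentiated. The proof also yields scattering in $L^2$. For solutions without weights, it lowers the admissible powers from $p\geq5$ to $p>3$ (massless case) and from $p\geq7$ to $p\geq5$ (massive case).
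\end{abstract}
\maketitle

\section{Introduction}

The free Dirac equation in the plane is $i\partial_t\psi=\cH\psi$, where $\psi$ takes values in $\C^2$, $m\in\R$ is the mass, and
\[
\cH=-i\alpha^j\partial_j+m\beta,\qquad
\alpha^1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\alpha^2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
\beta=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]
The operator $\cH$ is self-adjoint on $L^2(\R^2;\C^2)$ with domain $H^1$, and $\cH^2=-\Delta+m^2$; see \cite{Thaller}. We consider the nonlinear equation
\begin{equation}\label{eq:NLD}
i\partial_t\psi=\cH\psi+W(\psi),
\end{equation}
understood in the sense of distributions. Our only assumption on $W$ is that, for some $p>1$ and $C_W>0$,
\begin{equation}\label{eq:W}
|W(\psi)|\leq C_W|\psi|^p\qquad\text{for }|\psi|<1.
\end{equation}

Equations of this type can have solitary waves, and it is natural to ask whether a \emph{small} solution can remain localized forever. Herr, Maul\'en and Mu\~noz studied this question in dimensions one and three in \cite{HMM1}, and in dimension two in \cite{HMM2}. The purpose of this note is to give a simpler proof of the main results of \cite{HMM2}.

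\subsection{2D Dirac models}

Two standard examples of \eqref{eq:NLD}--\eqref{eq:W} are the Soler model \cite{Soler} and the massless cubic system derived by Fefferman and Weinstein for honeycomb structures \cite{FW}. Both are compatible with the partial wave ansatz
\begin{equation}\label{eq:ansatz}
\psi(t,x)=\begin{pmatrix}\phi_1(t,r)\,e^{iS\theta}\\ i\phi_2(t,r)\,e^{i(S+1)\theta}\end{pmatrix},\qquad \phi=(\phi_1,\phi_2),
\end{equation}
where $(r,\theta)$ are polar coordinates and $S\in\Z$ is the vorticity. Note that $|\psi|=|\phi|$. For $\delta\geq0$ and $\langle r\rangle=(1+r^2)^{1/2}$, set
\[
\|\phi\|_{E(\delta)}=\|\langle r\rangle^{\delta/2}\partial_r\phi\|_{L^2(r\,dr)}+\|\langle r\rangle^{\delta/2}\phi\|_{L^2(r\,dr)}.
\]
For $\delta>0$ this is the weighted norm of \cite{HMM2}, and $E(0)$ is the space of radial $H^1$ functions.

\subsection{Main results}

Our first statement contains both main theorems of \cite{HMM2}.

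\begin{thm}\label{thm:main}
Let $W$ satisfy \eqref{eq:W}, and let $\delta\geq0$ be such that
\begin{equation}\label{eq:range}
(1+\delta)(p-1)>2\ \text{ if } m=0,\qquad (1+\delta)(p-1)\geq4\ \text{ if } m\neq0.
\end{equation}
There is $\varepsilon=\varepsilon(m,\delta,p,C_W)>0$ with the following property. Let $\psi\in C^1([0,\infty);L^2)$ be a solution of \eqref{eq:NLD} of the form \eqref{eq:ansatz}, with $S\in\Z\setminus\{-1,0\}$ and
\[
\sup_{t\geq0}\|\phi(t)\|_{E(\delta)\cap L^\infty}<\varepsilon.
\]
Then
\begin{equation}\label{eq:decay}
\lim_{t\to\infty}\|\psi(t)\|_{L^2(B(0,R))}=0\qquad\text{for every }R>0.
\end{equation}
Moreover, there is $\psi_+\in L^2$ such that
\begin{equation}\label{eq:scatter}
\lim_{t\to\infty}\|\psi(t)-e^{-it\cH}\psi_+\|_{L^2}=0.
\end{equation}
\end{thm}

In particular, this class contains no nonzero standing wave or time-periodic breather. The admissible powers compare with those of \cite{HMM2} as follows.
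\[
\begin{array}{l|c|c}
 & \text{\cite[Theorems 1.1 and 1.2]{HMM2}} & \text{Theorem \ref{thm:main}}\\ \hline
\delta>0,\ m=0 & p\geq3 & p>1+2/(1+\delta)\\
\delta>0,\ m\neq0 & p\geq5 & p\geq1+4/(1+\delta)\\
\delta=0,\ m=0 & p\geq5 & p>3\\
\delta=0,\ m\neq0 & p\geq7 & p\geq5
\end{array}
\]
Thus the honeycomb model is covered for every $\delta>0$, and the massive cubic Soler model for $\delta\geq1$. As in \cite{HMM2}, the vorticities $S=-1,0$ and the cubic case with $\delta=0$ are not covered.

We deduce Theorem \ref{thm:main} from a statement in which the nonlinearity no longer appears. From now on $\|\cdot\|$ is the norm of $L^2(\R^2)$, and we fix
\begin{equation}\label{eq:rho}
\kappa\in(0,1],\ \text{ with }\kappa=1\text{ if }m\neq0,\qquad
\rho=(1+r)^{-(1+\kappa)/2},\qquad N=\frac5\kappa+7|m|.
\end{equation}

\begin{thm}\label{thm:linear}
Let $\psi\in C^1([0,\infty);L^2)$ have the form \eqref{eq:ansatz} with $S\in\Z\setminus\{-1,0\}$. Suppose that, for each $t\geq0$, the distribution $F=i\partial_t\psi-\cH\psi$ is a function satisfying
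\begin{equation}\label{eq:F}
|F|\leq\frac{1}{2N}\,\rho^2|\psi|.
\end{equation}
Then
\begin{equation}\label{eq:integrated}
\int_0^\infty\|\rho\psi(t)\|^2\,dt\leq8N\|\psi(0)\|^2,
\end{equation}
and both \eqref{eq:decay} and \eqref{eq:scatter} hold.
\end{thm}

\subsection{Comparison with earlier work}

The proof in \cite{HMM2} splits $\phi$ into four real components and attaches a virial functional to each. These functionals contain derivatives of $\phi$. As a result, one needs a bound on $\partial_rW$ in addition to \eqref{eq:W}, and four families of nonlinear terms have to be estimated for two different weights. Related virial operators were recently introduced by Cossetti, Fanelli and Pizzichillo \cite{CFP}. Their smoothing estimates concern dimensions $d\geq3$ and also require bounds on the gradient of the perturbation. For cubic nonlinearities with null structure, small data scattering is known without any symmetry, by deeper methods of harmonic analysis \cite{BH,BC}.

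The tools used here are classical, and we claim no novelty for them. The passage from resolvent bounds to space-time bounds, and the absorption of a small potential, come from Kato \cite{Kato}; see also \cite{KY}. For Dirac operators, this scheme and the reduction to the resolvent of the Laplacian appear in D'Ancona and Fanelli \cite{DF} and in Erdo\u{g}an, Goldberg and Green \cite{EGG}. The identity of Section \ref{sec:identity} is a two-weight variant of the Morawetz-type multiplier identity of Burq, Planchon, Stalker and Tahvildar-Zadeh \cite[Section 2]{BPST}; see also \cite{BVZ}. Power weights on the outgoing derivative are familiar from \cite{IS,DR}. Hidano, Wang and Yokoyama \cite{HWY} combined radial trace inequalities with local energy estimates to treat small nonlinear waves. Finally, our last step, from integrated decay to \eqref{eq:decay}, follows \cite[Section 5]{HMM2}. None of these results is quoted in the proofs: each estimate we need is proved below.

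\subsection{Method of proof}

Two observations account for the simplification.

First, the weight in $E(\delta)$ improves the pointwise decay of $\phi$ from $r^{-1/2}$, the rate used in \cite{HMM2}, to $r^{-(1+\delta)/2}$. With this rate the nonlinearity satisfies \eqref{eq:F} in all four cases. There is then no need to distinguish low from high powers.

Second, \eqref{eq:F} can be absorbed by an $L^2$ estimate for the \emph{free} flow, so no derivative ever falls on $W$. Since $\cH^2=-\Delta+m^2$, a Laplace transform in time reduces this estimate to the scalar equation $-u''+qu+z^2u=f$ on the half-line. The mass only changes the value of $z$, and the potential $q$ is positive and decreasing because $S\neq-1,0$. A single monotonicity formula in $r$ then gives the required bound.

\subsection*{Organization of this paper}
Section \ref{sec:identity} contains the pointwise bound and the monotonicity formula. In Section \ref{sec:bounds} we derive the estimates for the free Dirac operator. The two theorems are proved in Section \ref{sec:end}.

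\section{A radial identity}\label{sec:identity}

\subsection{Preliminaries}

We start with a weighted form of Strauss' inequality \cite{Strauss}.

\begin{lem}\label{lem:strauss}
If $\delta\geq0$ and $\|\phi\|_{E(\delta)\cap L^\infty}\leq\varepsilon$, then $|\phi(r)|^2\leq2^{1+\delta}\varepsilon^2(1+r)^{-1-\delta}$.
\end{lem}

\begin{proof}
For $r\leq1$ this follows from the $L^\infty$ bound. For $r\geq1$ we use $1+r\leq2r$ and
\[
r^{1+\delta}|\phi(r)|^2\leq2\int_r^\infty\langle s\rangle^{\delta}|\phi||\phi'|\,s\,ds\leq\|\phi\|_{E(\delta)}^2.\qedhere
\]
\end{proof}

\subsection{The identity}

Let $\re z>0$, and let $q=c/r^2$ with $c>0$. Suppose that $u\in H^2_{loc}(0,\infty)$ solves
\begin{equation}\label{eq:ode}
-u''+qu+z^2u=f.
\end{equation}
Introduce the two travelling wave variables, their energy densities, and two weights:
\[
y_\pm=u'\pm zu,\qquad e_\pm=|y_\pm|^2+q|u|^2,\qquad a=(1+r)^{\kappa},\qquad b=(1+r)^{-\kappa}.
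\]
Our functional is
\[
\cJ(r)=a\big(|y_+|^2-q|u|^2\big)-b\big(|y_-|^2-q|u|^2\big).
\]

\begin{prop}\label{prop:identity}
For almost every $r>0$,
\begin{equation}\label{eq:identity}
\begin{aligned}
\cJ'={}&(a'+2a\re z)\,e_++(|b'|+2b\re z)\,e_-\\
&+2\Big(\frac{a-b}{r}-(a-b)'\Big)q|u|^2-2\re\big[(a\,\overline{y_+}-b\,\overline{y_-})f\big].
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:ode}, $y_\pm'=\pm zy_\pm+qu-f$. Also $2\re(\overline{y_\pm}\,u)=(|u|^2)'\pm2(\re z)|u|^2$ and $q'=-2q/r$. Hence
\[
\big(|y_\pm|^2-q|u|^2\big)'=\pm2(\re z)\,e_\pm+\frac2r\,q|u|^2-2\re(\overline{y_\pm}\,f).
\]
Multiply the two identities by $a$ and $-b$ respectively, and add them. The remaining terms of $\cJ'$, in which the derivative falls on the weights, equal $a'e_++|b'|e_--2(a-b)'q|u|^2$.
\end{proof}

\begin{cor}\label{cor:ode}
If $Q:=|u'|^2+r^{-2}|u|^2+|u|^2$ belongs to $L^1(0,\infty)$, then
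\begin{equation}\label{eq:odebound}
\int_0^\infty\big(a'e_++|b'|e_-\big)\,dr\leq\frac8\kappa\int_0^\infty\rho^{-2}|f|^2\,dr.
\end{equation}
\end{cor}

\begin{proof}
The function $a-b$ is concave and vanishes at $r=0$, so
\[
(a-b)'\leq\frac{a-b}{r}\leq(a-b)'(0)\leq2.
\]
Thus the third term in \eqref{eq:identity} is nonnegative, as are the terms containing $\re z$. Since $b^2/|b'|\leq a^2/a'=\kappa^{-1}\rho^{-2}$, Young's inequality gives
\[
2|f|\big(a|y_+|+b|y_-|\big)\leq\frac12\big(a'|y_+|^2+|b'||y_-|^2\big)+\frac4\kappa\,\rho^{-2}|f|^2.
\]
Therefore
\begin{equation}\label{eq:monotone}
\cJ'\geq\frac12\big(a'e_++|b'|e_-\big)-\frac4\kappa\,\rho^{-2}|f|^2.
\end{equation}
To handle the boundary terms, write
\[
\cJ=(a-b)\big(|y_+|^2-q|u|^2\big)+4b\re(u'\,\overline{zu}).
\]
We have $0\leq a-b\leq2r$, $b\leq1$ and $2|u'||u|\leq rQ$. Hence $|\cJ|\leq C(z,c)\,rQ$, and so $\int_0^\infty|\cJ|\,dr/r<\infty$. It follows that $\cJ$ tends to zero along some sequences $r_n\to0$ and $R_n\to\infty$. Integrating \eqref{eq:monotone} over $[r_n,R_n]$ and letting $n\to\infty$ gives \eqref{eq:odebound}.
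\end{proof}

\section{Bounds on the free resolvent and the free flow}\label{sec:bounds}

For $\nu\in\Z$, let $X_\nu\subset L^2(\R^2)$ be the closed subspace of functions of the form $g(r)e^{i\nu\theta}$. The spinors of the form \eqref{eq:ansatz} make up the space $\cX_S=X_S\times X_{S+1}$.

\subsection{The resolvent}

Given $\lambda\in\C\setminus\R$, the number $m^2-\lambda^2$ does not lie in $(-\infty,0]$. We can therefore write it as $z^2$ with $\re z>0$, and then
\begin{equation}\label{eq:factor}
(\cH-\lambda)^{-1}=(\cH+\lambda)(-\Delta+z^2)^{-1},\qquad|\lambda|\leq|z|+|m|.
\end{equation}
The operator $(-\Delta+z^2)^{-1}$ commutes with rotations, so it preserves each $X_\nu$. The operators $\partial_1\pm i\partial_2=e^{\pm i\theta}(\partial_r\pm\frac ir\partial_\theta)$ map $X_\nu\cap H^1$ into $X_{\nu\pm1}$. Hence $\cH$ maps $\cX_S\cap H^1$ into $\cX_S$. By \eqref{eq:factor}, the resolvents of $\cH$ preserve $\cX_S$, and so does $e^{-it\cH}$.

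\begin{prop}\label{prop:resolvent}
Let $S\neq-1,0$ and $\lambda\in\C\setminus\R$. For every $g\in\cX_S$ with $\rho^{-1}g\in L^2$,
\[
\|\rho(\cH-\lambda)^{-1}g\|\leq N\|\rho^{-1}g\|.
\]
\end{prop}

\begin{proof}
Consider first a scalar function $g\in X_\nu$ with $\nu\neq0$, and let $h=(-\Delta+z^2)^{-1}g\in H^2(\R^2)$. Write
\[
h=r^{-1/2}u(r)e^{i\nu\theta},\qquad g=r^{-1/2}f(r)e^{i\nu\theta}.
\]
Then $u$ solves \eqref{eq:ode} with $c=\nu^2-\frac14\geq\frac34$, and
\[
r|\nabla h|^2=\Big|u'-\frac{u}{2r}\Big|^2+\frac{\nu^2}{r^2}|u|^2.
\]
Since $h\in H^1$ and $\nu\neq0$, this formula shows that $Q\in L^1(0,\infty)$. Thus Corollary \ref{cor:ode} applies. Since $\nu^2+\frac12\leq2c$, the same formula gives
\[
r\big(|\nabla h|^2+|z|^2|h|^2\big)\leq2\big(|u'|^2+q|u|^2+|z|^2|u|^2\big)=e_++e_-.
\]
As $a'\geq|b'|=\kappa\rho^2$, we deduce from \eqref{eq:odebound} that
\begin{equation}\label{eq:high}
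\|\rho\nabla h\|^2+|z|^2\|\rho h\|^2\leq8\kappa^{-2}\|\rho^{-1}g\|^2.
\end{equation}
If $\kappa=1$, then $a'e_+\geq q|u|^2\geq\frac34\rho^2|u|^2$, and \eqref{eq:odebound} also gives
\begin{equation}\label{eq:low}
\|\rho h\|^2\leq\tfrac{32}{3}\|\rho^{-1}g\|^2.
\end{equation}

Now let $g\in\cX_S$ and $h=(-\Delta+z^2)^{-1}g$. Both $S$ and $S+1$ are nonzero, so the estimates above hold for each component, and hence for $h$. By \eqref{eq:factor},
\[
\|\rho(\cH-\lambda)^{-1}g\|\leq\sqrt2\,\|\rho\nabla h\|+|z|\|\rho h\|+2|m|\|\rho h\|.
\]
By \eqref{eq:high}, the first two terms add up to at most $\sqrt{24}\,\kappa^{-1}\|\rho^{-1}g\|$. The last term is present only if $m\neq0$. In that case $\kappa=1$, and \eqref{eq:low} bounds it by $7|m|\|\rho^{-1}g\|$.
\end{proof}

\begin{rem}
This is the only place where the restriction on the vorticity enters. For $S=-1$ or $S=0$, one component has $\nu=0$, and then $q=-1/(4r^2)$ has the wrong sign.
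\end{rem}

\subsection{The flow}

For $T>0$ let $Y_T=L^2((0,T);\cX_S)$. Define bounded operators $K:\cX_S\to Y_T$ and $\Lambda:Y_T\to Y_T$ by
\[
(Kg)(t)=\rho\,e^{-it\cH}g,\qquad(\Lambda G)(t)=\rho\int_0^te^{-i(t-s)\cH}\rho\,G(s)\,ds.
\]

\begin{cor}\label{cor:flow}
If $S\neq-1,0$, then $\|\Lambda\|\leq N$ and $\|K\|^2\leq2N$ for every $T>0$.
\end{cor}

\begin{proof}
Extend $G$ by zero for $t>T$, and define $\Lambda G$ for all $t>0$ by the same formula. It is a bounded function of $t$ with values in $\cX_S$. For $\im\lambda=\gamma>0$, write $\widehat G(\lambda)=\int_0^\infty e^{i\lambda t}G(t)\,dt$. By Fubini's theorem,
\[
\widehat{\Lambda G}(\lambda)=-i\rho(\cH-\lambda)^{-1}\rho\,\widehat G(\lambda).
\]
Proposition \ref{prop:resolvent} and Plancherel's theorem in $\re\lambda$ yield
\[
\int_0^\infty e^{-2\gamma t}\|\Lambda G(t)\|^2\,dt\leq N^2\int_0^Te^{-2\gamma t}\|G(t)\|^2\,dt.
\]
Letting $\gamma\downarrow0$ gives the first bound. Next, $K^*G=\int_0^Te^{is\cH}\rho\,G(s)\,ds$. Splitting this integral at $s=t$ shows that $KK^*=\Lambda+\Lambda^*$, which gives the second bound.
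\end{proof}

\section{End of proof of Theorems \ref{thm:main} and \ref{thm:linear}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
By \eqref{eq:F}, $\cH\psi(t)=i\partial_t\psi(t)-F(t)$ belongs to $L^2$. Hence $\psi(t)\in H^1$ and $F(t)\in\cX_S$. As a function of $t$, $F$ is continuous in $H^{-1}$ and locally bounded in $L^2$, so it is weakly continuous, and therefore measurable, in $L^2$. Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
e^{it\cH}\psi(t)=\psi(0)-i\int_0^te^{is\cH}F(s)\,ds.
\end{equation}
It gives $\rho\psi=K\psi(0)-i\Lambda(\rho^{-1}F)$ on $(0,T)$. Since $|\rho^{-1}F|\leq(2N)^{-1}|\rho\psi|$, Corollary \ref{cor:flow} implies
\[
\|\rho\psi\|_{Y_T}\leq\sqrt{2N}\,\|\psi(0)\|+\tfrac12\|\rho\psi\|_{Y_T}.
\]
The left-hand side is finite. Absorbing the last term and letting $T\to\infty$, we obtain \eqref{eq:integrated}.

Now set $M(t)=\|\rho\psi(t)\|^2$. Using $\partial_t\psi=-\alpha^j\partial_j\psi-im\beta\psi-iF$ and integrating by parts,
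\[
M'=\int_{\R^2}\partial_j(\rho^2)\,\psi^\dagger\alpha^j\psi\,dx+2\im\int_{\R^2}\rho^2\,\psi^\dagger F\,dx.
\]
Since $|\nabla(\rho^2)|\leq2\rho^2$ and $2|F|\leq|\psi|$, we get $|M'|\leq3M$. By \eqref{eq:integrated}, both $M$ and $M'$ are integrable on $(0,\infty)$, so $M(t)\to0$. This proves \eqref{eq:decay}, because $\rho$ is bounded below on every ball.

Finally, \eqref{eq:duhamel} and the bound on $K^*$ give, for $t_1<t_2$,
\[
\big\|e^{it_2\cH}\psi(t_2)-e^{it_1\cH}\psi(t_1)\big\|^2
\leq2N\int_{t_1}^{t_2}\|\rho^{-1}F\|^2\,dt\leq\frac1{2N}\int_{t_1}^{\infty}M\,dt.
\]
The right-hand side tends to zero as $t_1\to\infty$. Thus $e^{it\cH}\psi(t)$ has a limit $\psi_+$ in $L^2$, which is \eqref{eq:scatter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\sigma=\frac12(1+\delta)(p-1)$ and $\kappa=\min\{1,\sigma-1\}$. By \eqref{eq:range}, this value of $\kappa$ is admissible in \eqref{eq:rho}, and $(1+r)^{-\sigma}\leq\rho^2$. For $\varepsilon<1$, the bound \eqref{eq:W} and Lemma \ref{lem:strauss} give
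\[
|W(\psi)|\leq C_W|\phi|^{p-1}|\psi|\leq2^{\sigma}C_W\,\varepsilon^{p-1}\rho^2|\psi|.
\]
Choose $\varepsilon$ so small that $2^{\sigma}C_W\varepsilon^{p-1}\leq(2N)^{-1}$, and apply Theorem \ref{thm:linear} with $F=W(\psi)$.
\end{proof}

\begin{rem}
It suffices to assume \eqref{eq:NLD} for $x\neq0$, that is, to assume the radial system for $\phi$ on $r>0$. Indeed, $\psi$ is bounded, so cutting off a test function in the disc $|x|<\ell$ produces an error that vanishes as $\ell\to0$. The equation therefore holds on all of $\R^2$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BVZ} J. A. Barcel\'o, L. Vega and M. Zubeldia, \emph{The forward problem for the electromagnetic Helmholtz equation with critical singularities}, Adv. Math. 240 (2013), 636--671.

\bibitem{BH} I. Bejenaru and S. Herr, \emph{The cubic Dirac equation: small initial data in $H^{1/2}(\R^2)$}, Comm. Math. Phys. 343 (2016), 515--562.

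\bibitem{BC} N. Bournaveas and T. Candy, \emph{Global well-posedness for the massless cubic Dirac equation}, Int. Math. Res. Not. 2016, no. 22, 6735--6828.

\bibitem{BPST} N. Burq, F. Planchon, J. G. Stalker and A. S. Tahvildar-Zadeh, \emph{Strichartz estimates for the wave and Schr\"odinger equations with potentials of critical decay}, Indiana Univ. Math. J. 53 (2004), 1665--1680.

\bibitem{CFP} L. Cossetti, L. Fanelli and F. Pizzichillo, \emph{Relativistic virial operators}, preprint arXiv:2603.22947 (2026).

\bibitem{DR} M. Dafermos and I. Rodnianski, \emph{A new physical-space approach to decay for the wave equation with applications to black hole spacetimes}, XVIth International Congress on Mathematical Physics, World Scientific, 2010, 421--432.

\bibitem{DF} P. D'Ancona and L. Fanelli, \emph{Strichartz and smoothing estimates for dispersive equations with magnetic potentials}, Comm. Partial Differential Equations 33 (2008), 1082--1112.

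\bibitem{EGG} M. B. Erdo\u{g}an, M. Goldberg and W. R. Green, \emph{Limiting absorption principle and Strichartz estimates for Dirac operators in two and higher dimensions}, Comm. Math. Phys. 367 (2019), 241--263.

\bibitem{FW} C. L. Fefferman and M. I. Weinstein, \emph{Waves in honeycomb structures}, Journ\'ees \'Equations aux d\'eriv\'ees partielles, Biarritz, 2012.

\bibitem{HMM1} S. Herr, C. Maul\'en and C. Mu\~noz, \emph{Decay of solutions of nonlinear Dirac equations}, Comm. Math. Phys. 407 (2026), Paper No. 94.

\bibitem{HMM2} S. Herr, C. Maul\'en and C. Mu\~noz, \emph{Decay of solutions of nonlinear Dirac equations: the 2D case}, preprint arXiv:2602.00599 (2026).

\bibitem{HWY} K. Hidano, C. Wang and K. Yokoyama, \emph{The Glassey conjecture with radially symmetric data}, J. Math. Pures Appl. 98 (2012), 518--541.

\bibitem{IS} T. Ikebe and Y. Sait\=o, \emph{Limiting absorption method and absolute continuity for the Schr\"odinger operator}, J. Math. Kyoto Univ. 12 (1972), 513--542.

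\bibitem{Kato} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

\bibitem{KY} T. Kato and K. Yajima, \emph{Some examples of smooth operators and the associated smoothing effect}, Rev. Math. Phys. 1 (1989), 481--496.

\bibitem{Soler} M. Soler, \emph{Classical, stable, nonlinear spinor field with positive rest energy}, Phys. Rev. D 1 (1970), 2766--2769.

\bibitem{Strauss} W. A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. 55 (1977), 149--162.

\bibitem{Thaller} B. Thaller, \emph{The Dirac Equation}, Springer, Berlin, 1992.

\end{thebibliography}
\end{document}
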